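\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pn}{\mathbb P_{\neq}}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the stability threshold for VPFP]{A short proof of the sharp low-regularity stability threshold for the Vlasov--Poisson--Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
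Zhao and Zi showed that $\nu^{1/2}$ is the sharp stability threshold of the Maxwellian for the Vlasov--Poisson--Fokker--Planck equations in $H^{\log}_xL^2_v(\la v\ra^m)$, where $\nu$ is the collision frequency. We give a short, self-contained proof of both the stability and the instability theorem. It uses no wave operator, no bootstrap argument and no Sobolev stability theory. One energy inequality and the positivity of one explicit kernel give a space-time estimate for the linearized equation. Both theorems then follow from the contraction principle. The argument also gives exponential, rather than polynomial, enhanced dissipation.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{equation}\label{VPFP}
\begin{cases}
\pr_tF+v\cdot\nb_xF+E\cdot\nb_vF=\nu LF,\qquad LF=\Delta_vF+\nb_v\cdot(vF),\\[1mm]
E=-\nb_x(-\Delta_x)^{-1}\big(\int_{\R^n}F\,dv-1\big),
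\end{cases}
\end{equation}
on $\T^n\times\R^n$, where $\T=\R/2\pi\Z$ and $n\in\{1,2,3\}$. It describes electrons that move in a uniform background of ions and collide with frequency $0<\nu\ll1$. The mean density is conserved and is taken to be one. The Maxwellian $\mu(v)=(2\pi)^{-n/2}e^{-|v|^2/2}$ is stationary, and $g=F-\mu$ satisfies
\begin{equation}\label{eq:g}
\cL g=-E[g]\cdot\nb_vg,\qquad g|_{t=0}=g_\ini,
\end{equation}
where
\[
\cL g=\pr_tg+v\cdot\nb_xg-\nu Lg+E[g]\cdot\nb_v\mu,\qquad E[g]=-\nb_x(-\Delta_x)^{-1}\rho[g],\qquad \rho[g]=\int_{\R^n}g\,dv .
\]
The normalization of the density means that $g$ has \emph{zero mass}: $\iint g\,dx\,dv=0$.

Two effects stabilize $\mu$. Phase mixing makes the field decay (Landau damping), and it speeds up the collisional relaxation of the $x$-dependent modes to the time scale $\nu^{-1/3}$ (enhanced dissipation). For $\nu=0$, nonlinear Landau damping holds for analytic and Gevrey data \cite{MV,BMM}, and it fails in low Sobolev regularity \cite{LZ}. For $\nu>0$, smooth Sobolev perturbations of size $\nu^{1/3}$ are stable for nonlinear Fokker--Planck collisions \cite{B17} and for Landau collisions \cite{CLN}. The sharpness of the exponent $1/3$ is the subject of \cite{Luo,ZZ2}. Bedrossian \cite{B22} asked for the threshold when the data have almost no regularity. Zhao and Zi \cite{ZZ} found it to be $\nu^{1/2}$, as for the Couette flow \cite{MZ,LMZ}. The purpose of this paper is to give a much simpler proof of their two theorems.

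Put $\ell(k)=\ln(e+|k|)$ if $n=3$ and $\ell(k)=1$ if $n=1,2$, and let
\[
\|g\|_{X_m}=\|\ell(D_x)\la v\ra^mg\|_{L^2_{x,v}} .
\]
By a \emph{solution} on $[0,T]$ we mean a real distributional solution of \eqref{eq:g} such that
\begin{equation}\label{class}
g\in C([0,T];X_m),\qquad \nb_vg\in L^2(0,T;X_m),\qquad \ell(D_x)|D_x|^{3/2}E\in L^2((0,T)\times\T^n).
\end{equation}
The first theorem is the stability statement. Here $\Pn$ removes the $x$-average.

\begin{theorem}\label{thm1}
There are absolute constants $\epsilon_0,\nu_0>0$ with the following property. Let $n\in\{1,2,3\}$, $m\ge3$, $0<\nu\le\nu_0$ and $0<\epsilon\le\epsilon_0$. If $g_\ini$ has zero mass and
\[
\|g_\ini\|_{X_m}\le\epsilon\nu^{1/2},
\]
then \eqref{eq:g} has a unique global solution. It satisfies the following estimates, in which $C$ depends only on $m$, and $C_s$ only on $m$ and $s$.
\begin{itemize}
\item Boundedness and space-time Landau damping:
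\begin{equation}\label{est1}
\sup_{t\ge0}\|g(t)\|_{X_m}+\big\||D_x|^{3/2}E\big\|_{L^2((0,\infty)\times\T^n)}\le C\epsilon\nu^{1/2}.
\end{equation}
\item Gain of regularity: for every $s>0$,
\begin{equation}\label{est2}
\sup_{t\ge\nu^{-1}/2}\|\la v\ra^mg(t)\|_{H^s_{x,v}}\le C_s\epsilon\nu^{1/2}.
\end{equation}
\item Pointwise Landau damping: for $t\ge\nu^{-1}$,
\begin{equation}\label{est3}
\|E(t)\|_{L^2}\le C\epsilon\nu^{1/2}e^{-t^{2/3}/100}.
\end{equation}
\item Enhanced dissipation: for $t\ge0$,
\begin{equation}\label{est4}
\|\Pn g(t)\|_{X_m}\le Ce^{-\nu^{1/3}t/100}\|\Pn g_\ini\|_{X_m}.
\end{equation}
\end{itemize}
\end{theorem}

The second theorem says that the exponent $1/2$ cannot be lowered.

\begin{theorem}\label{thm2}
Let $n=1$, $m\ge3$ and $0<\eta<\frac13$. There are $\delta_0,\nu_1,C>0$ such that, for every $0<\nu\le\nu_1$, there is a Schwartz function $g_\ini$ of zero mass with $\mu+g_\ini>0$ and
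\[
2\nu^{\frac12-\frac32\eta}\le\|g_\ini\|_{X_m}\le C\nu^{\frac12-\frac32\eta},
\]
for which the following holds. The solution exists up to the time $T_0=\delta_0\nu^{-\frac13+\eta}\ln\nu^{-1}\ll\nu^{-\frac13}$, and
\begin{equation}\label{growth}
\frac12\,e^{\nu^{1/3-\eta}t}\le\frac{\|\Pn g(t)\|_{X_m}}{\|\Pn g_\ini\|_{X_m}}\le\frac32\,e^{\nu^{1/3-\eta}t},\qquad 0\le t\le T_0 .
\end{equation}
In particular the ratio is at least $\frac12\nu^{-\delta_0}$ at $t=T_0$, so \eqref{est4} fails.
\end{theorem}

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{ZZ}. There, \eqref{est3} and \eqref{est4} appear with the rates $\la t\ra^{-N}$ and $\la\nu^{1/3}t\ra^{-s}$, the bounds \eqref{est1} and \eqref{est2} are stated for $t\le\nu^{-1}$, and $\eta<\frac1{100}$. Our $\epsilon_0$ and $\nu_0$ do not depend on $m$, $s$ or $N$. The datum in Theorem \ref{thm2} has only the Fourier modes $|k|\le1$, so it may equally be measured in $H^1_xL^2_v(\la v\ra^m)$. No result of \cite{ZZ}, or of the other papers cited, is used in the proofs.
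\end{rem}

\subsection{Notation}
The measure on $\T^n$ has total mass one, and $g=\sum_kg_k(v)e^{ik\cdot x}$. For functions of $v$ we set $\hat f(\xi)=\int e^{-i\xi\cdot v}f\,dv$, and we normalize $d\xi$ so that Plancherel's identity has no constant. The norm and inner product of $L^2_v$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$.

To keep the constants independent of $m\ge3$, we replace $\la v\ra^m$ by the equivalent weight
\[
w(v)=\Big(1+\frac{\la v\ra}m\Big)^m,\qquad\text{and write}\qquad \|f\|_w=\|wf\|,\qquad\|g\|_X^2=\sum_k\ell(k)^2\|g_k\|_w^2 .
\]
The corresponding space of functions of $v$ is $L^2_w$. By Lemma \ref{lem:w}, $m^{-m}\|g\|_{X_m}\le\|g\|_X\le e\|g\|_{X_m}$.

Let $\lambda_k=\nu^{1/3}|k|^{2/3}$ and $0\le\delta\le\frac1{100}$. On a time interval $I$ with left endpoint $0$, define
\[
[f]_k=\sup_{t\in I}e^{\delta\lambda_kt}\|f\|_w+\nu^{1/2}\big\|e^{\delta\lambda_kt}\nb_vf\big\|_{L^2(I;L^2_w)}+|k|^{1/2}\big\|e^{\delta\lambda_kt}\rho[f]\big\|_{L^2(I)},
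\]
\[
\|g\|_Y^2=\sum_k\ell(k)^2[g_k]_k^2,\qquad \|N\|_Z=\int_I\Big(\sum_k\ell(k)^2e^{2\delta\lambda_kt}\|N_k(t)\|_w^2\Big)^{1/2}dt .
\]
The Banach space $Y=Y^\delta(I)$ consists of the real functions $g\in C(I;X)$ of zero mass with $\|g\|_Y<\infty$. When $\delta=0$ the interval may start at any time. Throughout Section \ref{sec:lin}, Section \ref{sec:global} and the appendices, $C$ and $c$ are absolute constants unless a dependence is stated.

\section{Main idea}

\subsection{The nonlocal term}
For $L^2$ data, $E$ is only square integrable in time. Hence $E\cdot\nb_v\mu$ cannot be treated as a source in $L^1_t$. In \cite{ZZ} this term is conjugated away by a wave operator, which then has to be inverted and commuted with weights, derivatives and $L$.

Our starting point is that the term may be left where it is. It is smooth in $v$, so in an energy estimate it sees only the $H^{-1}_v$ norm of the solution. That norm is itself square integrable in time, because transport moves velocity frequencies through any bounded region at speed $|k|$. The multiplier $\arctan(k\cdot\xi/|k|)$ turns this into a term of the energy inequality. The same term also bounds the density. This is an instance of Kato's smoothing mechanism \cite{Ka}. The $L^2_t$ bound for the density of free transport is well known \cite{BMM,B22}.

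Bounded monotone multipliers go back to Alinhac's ghost weight \cite{Al}. They are standard near the Couette flow \cite{BVW,DWZ}, and they serve to obtain enhanced dissipation in \cite{B17,ZZ}. A sum of two arctangents like ours is used, together with the weight $e^{\delta\lambda_kt}$, by Li, Liu and Zhao \cite{LLZ}.

It remains to bound $\rho$ in $L^2_t$. It solves a Volterra equation $\rho+p*\rho=H$ of the type derived in \cite{B17}. The kernel is nonnegative and has integral $|k|^{-2}\le1$. The Penrose condition \cite{Pe} therefore reduces to $1+\cos\ge0$, uniformly in $\nu$.

\subsection{Exponential weight and regularity}
Since $\lambda_k$ is subadditive in $k$, the weight $e^{\delta\lambda_kt}$ costs nothing in the nonlinear term. As in the work of Masmoudi and Zhao \cite{MZ} on the Couette flow, the nonlinearity is then placed in $L^1_t$ by multiplying two $L^2_t$ bounds, at the price of $\nu^{-1/2}$. One contraction on $[0,\infty)$ gives \eqref{est1}, \eqref{est3} and \eqref{est4}. At times $t\gtrsim\nu^{-1}$ the weight controls every power of $\nu^{-1}\nb_x$, and \eqref{est2} becomes ordinary parabolic smoothing in $v$.

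\subsection{Secondary instability}
As in \cite{ZZ}, and following \cite{LZ,LMZ}, we destabilize $\mu$ by a bump of width $\gamma=\nu^{1/3-\eta}$. We prescribe the growth rate to be exactly $\gamma$. The dispersion relation is then a linear equation for the amplitude of the bump, and the eigenfunction is explicit. On time intervals of length $c/\gamma$ the bump is a small perturbation of $\cL$. So the estimate already proved for $\cL$ suffices, and no second Penrose condition is needed. Finally we compare the solution with the growing mode, in the spirit of \cite{GS,Gr}.

\section{The linearized equation}\label{sec:lin}

This section proves the following estimate.

\begin{prop}\label{prop:lin}
There are absolute constants $\nu_0>0$ and $C_0\ge1$ such that the following holds for $\nu\le\nu_0$. Let $g_\ini\in X$ and $N$, with $\|N\|_Z<\infty$, be real and of zero mass. Then the problem $\cL g=N$, $g|_{t=0}=g_\ini$ has a unique solution in $C(I;X)$, and
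\[
\|g\|_Y\le C_0\big(\|g_\ini\|_X+\|N\|_Z\big).
\]
\end{prop}

The Fourier modes decouple. With $A_k=ik\cdot v-\nu L$, $\psi_k=i|k|^{-2}k\cdot\nb\mu$ and $\psi_0=0$, the equation reads
\begin{equation}\label{mode}
\pr_tg_k+A_kg_k=\rho[g_k]\psi_k+N_k .
\end{equation}

\subsection{The equation without the field}
Consider $\pr_tf+A_kf=N$ for $k\in\Z^n$. In Fourier variables this is the first order equation $\pr_t\hat f+(\nu\xi-k)\cdot\nb_\xi\hat f+\nu|\xi|^2\hat f=\hat N$. Integration along characteristics shows that distributional solutions in $L^2_{t,v}$ are unique, and that the solution operator $U_k(t)$ is given by
\begin{equation}\label{U}
\widehat{U_k(t)f}(\xi)=\hat f\big(e^{-\nu t}\xi+\tau(t)k\big)\exp\Big(-\nu\int_0^t|e^{-\nu s}\xi+\tau(s)k|^2ds\Big),\qquad\tau(t)=\frac{1-e^{-\nu t}}\nu .
\end{equation}
Schwartz data and sources give Schwartz solutions. All energy estimates below are derived for these and extended by density.

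Set $\omega=\nb w/w$ and $\beta=(v\cdot\omega)^{1/2}$; see Lemma \ref{lem:w}. The function $u=wf$ satisfies $w\nb f=\nb u-\omega u$, and so
\begin{equation}\label{eq:u}
\pr_tu+ik\cdot v\,u=\nu\big(\Delta u+v\cdot\nb u-\beta^2u+R\big)+wN,\qquad R=-2\omega\cdot\nb u+(n+|\omega|^2-\nb\cdot\omega)u .
\end{equation}
Pairing with $u$ gives
\begin{equation}\label{basic}
\frac12\frac d{dt}\|u\|^2+\nu\|\nb u\|^2+\nu\int\Big(\beta^2-\frac n2-|\omega|^2\Big)|u|^2dv=\Re\la wN,u\ra .
\end{equation}
Suppose that $N=\nu(P+\nb_v\cdot G)$ and that $I=[t_0,t_1]$ has length at most $\nu^{-1}$. We have $|\la w\nb\cdot G,u\ra|\le\|G\|_w(\|\nb u\|+\|u\|)$, so Gronwall's lemma yields
\begin{equation}\label{local}
\sup_I\|f\|_w^2+\nu\int_I\|\nb f\|_w^2\,dt\le C\|f(t_0)\|_w^2+C\nu\int_I\big(\|P\|_w^2+\|G\|_w^2\big)dt .
\end{equation}
In particular $U_k$ is a strongly continuous semigroup on $L^2_w$. The map $f\mapsto\rho[f]\psi_k$ is bounded on $L^2_w$. Hence \eqref{mode} with $N_k=0$ also defines a semigroup $S_k(t)$, and \eqref{mode} is uniquely solved by Duhamel's formula. Note that $S_0=U_0$.

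\subsection{The multiplier estimate}

\begin{lem}\label{lem:mult}
Let $k\ne0$ and let $\nu$ be sufficiently small. If $\pr_tf+A_kf=a(t)\psi_k$ with a scalar function $a$, then
\[
[f]_k\le C\|f(0)\|_w+C\|e^{\delta\lambda_kt}a\|_{L^2(I)} .
\]
\end{lem}

\begin{proof}
Let $z=k\cdot\xi/|k|$ and $\kappa=(\nu/|k|)^{1/3}\le1$. Let $M$ be the Fourier multiplier in $v$ with symbol
\[
M(\xi)=5+\arctan z+\arctan(\kappa z).
\]
Then $1\le M\le9$ and $|\xi\cdot\nb M|\le1$. Since $\kappa|k|=\lambda_k$, $\nu=\kappa^2\lambda_k$, and $\frac1{1+y}+y\ge1$ for $y\ge0$,
\begin{equation}\label{ghost}
k\cdot\nb M+\nu|\xi|^2\ge\frac{|k|}{1+z^2}+\lambda_k\Big(\frac1{1+\kappa^2z^2}+\kappa^2z^2\Big)\ge\frac{|k|}{\la\xi\ra^2}+\lambda_k .
\end{equation}

We differentiate $\mathcal E=\la u,Mu\ra$, where $u=wf$, using \eqref{eq:u}. Integration by parts in $\xi$ gives
\begin{align*}
2\Re\la-ik\cdot v\,u+\nu\Delta u,Mu\ra&=-\int\big(k\cdot\nb M+2\nu M|\xi|^2\big)|\hat u|^2d\xi,\\
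2\Re\la v\cdot\nb u,Mu\ra&=\int\big(\xi\cdot\nb M-nM\big)|\hat u|^2d\xi\le0 .
\end{align*}
By Lemma \ref{lem:w}, the commutator $[\beta,M]$ has norm at most $2$ on $L^2$. Thus
\[
\Re\la\beta^2u,Mu\ra=\la\beta u,M\beta u\ra+\Re\la\beta u,[\beta,M]u\ra\ge\|\beta u\|^2-2\|\beta u\|\|u\|\ge-\|u\|^2 .
\]
Next, $\|R\|\le C(\|u\|+\|\nb u\|)$. The nonlocal term obeys
\[
|\la a\,w\psi_k,Mu\ra|\le9|a|\,\|w\psi_k\|_{H^1}\|u\|_{H^{-1}}\le C|a|\,\|u\|_{H^{-1}} .
\]
Together with \eqref{ghost}, these bounds give
\[
\mathcal E'+|k|\|u\|_{H^{-1}}^2+\lambda_k\|u\|^2+\nu\|\nb u\|^2\le C\nu(\|u\|+\|\nb u\|)\|u\|+C|a|\,\|u\|_{H^{-1}} .
\]
We have $\nu\le\nu^{2/3}\lambda_k$ and $2\delta\mathcal E\le\frac14\|u\|^2$. So, for small $\nu$, Young's inequality leads to
\[
\mathcal E'+2\delta\lambda_k\mathcal E+\frac14\Big(|k|\|u\|_{H^{-1}}^2+\lambda_k\|u\|^2+\nu\|\nb u\|^2\Big)\le C|a|^2 .
\]
Multiply by $e^{2\delta\lambda_kt}$ and integrate. The lemma follows, because $\nu\le\lambda_k$ and
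\[
\|\nb f\|_w\le\|\nb u\|+\|u\|,\qquad|\rho[f]|=|\la u,w^{-1}\ra|\le\|w^{-1}\|_{H^1}\|u\|_{H^{-1}}\le C\|u\|_{H^{-1}} .\qedhere
\]
\end{proof}

\subsection{The density}

\begin{lem}\label{lem:rho}
Let $k\neq0$ and let $\nu$ be sufficiently small. Put $\rho(t)=\rho[S_k(t)f_\ini]$ and $H(t)=\rho[U_k(t)f_\ini]$. Then
\[
\|e^{\delta\lambda_kt}\rho\|_{L^2(I)}\le C\|e^{\delta\lambda_kt}H\|_{L^2(I)} .
\]
\end{lem}

\begin{proof}
We have $\hat\psi_k(\xi)=-|k|^{-2}(k\cdot\xi)e^{-|\xi|^2/2}$. Also $\tau'=1-\nu\tau$, which gives $\frac12\tau^2+\nu\int_0^t\tau^2=\int_0^t\tau$. Thus \eqref{U} at $\xi=0$ shows that $\rho[U_k(t)\psi_k]=-p(t)$, where
\[
p=\tau\,\Pi=-|k|^{-2}\Pi',\qquad\Pi(t)=\exp\Big(-|k|^2\int_0^t\tau(s)\,ds\Big).
\]
By Duhamel's formula,
\begin{equation}\label{volterra}
\rho(t)+\int_0^tp(t-s)\rho(s)\,ds=H(t).
\end{equation}

Clearly $p\ge0$ and $\int_0^\infty p=|k|^{-2}$. For $\nu\le\frac12$ we have $\frac12\min(t,1)\le\tau(t)\le t$. So if $|k|=1$, then $p\ge\frac12e^{-2}$ on $[1,2]$. Hence, for all $\theta\in\R$,
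\[
1+\int_0^\infty p(t)\cos(\theta t)\,dt=\big(1-|k|^{-2}\big)+\int_0^\infty p(t)\big(1+\cos\theta t\big)dt\ge2c>0 .
\]
Indeed, the first term is at least $\frac12$ when $|k|>1$. When $|k|=1$ we use that $\int_1^2(1+\cos\theta t)\,dt$ is continuous and positive in $\theta$, and tends to $1$ at infinity.

Now let $\lambda=\delta\lambda_k\le|k|/4$, and let $\tilde p=e^{\lambda t}p\,\mathbf 1_{t\ge0}$. From $|k|\tau(t)\ge\frac12\min(|k|t,1)$ we get $\Pi(t)\le2e^{-|k|t/2}$. An integration by parts gives
\[
\int_0^\infty|\tilde p-p|\,dt=\frac\lambda{|k|^2}\int_0^\infty e^{\lambda t}\Pi\,dt\le\frac{8\lambda}{|k|^3}\le\nu^{1/3}.
\]
Therefore $1+\Re\int\tilde p(t)e^{-i\theta t}dt\ge c$ for all real $\theta$, once $\nu^{1/3}\le c$.

For a finite $T\in I$, let $y=e^{\lambda t}\rho\,\mathbf 1_{[0,T]}$. By \eqref{volterra}, $y+\tilde p*y=e^{\lambda t}H$ on $[0,T]$. Plancherel's theorem in $t$ now gives
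\[
c\|y\|_{L^2}^2\le\Re\int_\R(y+\tilde p*y)\,\bar y\,dt\le\|e^{\lambda t}H\|_{L^2(I)}\|y\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
We claim that
\begin{equation}\label{hom}
[S_k(\cdot)f_\ini]_k\le C\|f_\ini\|_w
\end{equation}
for all $k$, provided that $\rho[f_\ini]=0$ when $k=0$.

For $k\ne0$, Lemma \ref{lem:mult} with $a=0$ bounds $\|e^{\delta\lambda_kt}H\|_{L^2}$ by $C\|f_\ini\|_w$. Lemma \ref{lem:rho} transfers this bound to $\rho$. Then Lemma \ref{lem:mult} with $a=\rho$ gives \eqref{hom}.

For $k=0$ the estimate is classical (compare \cite{GW}), and the proof is short. Let $f=U_0(t)f_\ini$. Since $\hat f_\ini(0)=0$, we have $|\hat f_\ini(\xi)|\le|\xi|\,\|vf_\ini\|_{L^1}\le C|\xi|\|f_\ini\|_w$. By \eqref{U},
\[
|\hat f(t,\xi)|\le Ce^{-\nu t}|\xi|\,e^{-(1-e^{-2\nu t})|\xi|^2/2}\|f_\ini\|_w .
\]
Using this for $\nu t\ge1$ and \eqref{local} for $\nu t\le1$, we get $\|f(t)\|\le Ce^{-\nu t}\|f_\ini\|_w$. By Lemma \ref{lem:w}, $\beta^2-\frac n2-|\omega|^2\ge\frac14$ outside a fixed ball, and $w\le C$ inside it. Hence \eqref{basic} gives
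\[
\frac12\frac d{dt}\|u\|^2+\nu\|\nb u\|^2+\frac\nu4\|u\|^2\le C\nu\|f\|^2\le C\nu e^{-2\nu t}\|f_\ini\|_w^2 .
\]
Integrating in time proves \eqref{hom} for $k=0$.

Finally, $g_k(t)=S_k(t)g_k(0)+\int_0^tS_k(t-s)N_k(s)\,ds$. By \eqref{hom} and Minkowski's inequality,
\[
[g_k]_k\le C\|g_k(0)\|_w+C\int_Ie^{\delta\lambda_ks}\|N_k(s)\|_w\,ds .
\]
Multiply by $\ell(k)$, take the $\ell^2$ norm in $k$, and use Minkowski's inequality again. \qed

\section{Stability estimates}

\subsection{The global solution}\label{sec:global}
We use the following form of the contraction principle. If $\mathcal Q$ is a bilinear map on a Banach space with norm at most $b$, and $4b\|g^L\|<1$, then $g=g^L+\mathcal Q(g,g)$ has a solution with $\|g\|\le2\|g^L\|$. We also use the product estimate of Lemma \ref{lem:prod}:
\begin{equation}\label{bil}
\|E[g]\cdot\nb_vh\|_Z\le C_1\nu^{-1/2}\|\Pn g\|_Y\|h\|_Y .
\end{equation}

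Take $Y=Y^{1/100}([0,\infty))$. Let $g^L$ solve $\cL g^L=0$ with datum $g_\ini$. Let $\mathcal Q(g,h)$ solve $\cL\mathcal Q=-E[g]\cdot\nb_vh$ with datum zero. This source is a divergence in $v$, so it has zero mass. Proposition \ref{prop:lin} and \eqref{bil} give
\[
\|g^L\|_Y\le C_0\|g_\ini\|_X\le eC_0\epsilon\nu^{1/2},\qquad\|\mathcal Q(g,h)\|_Y\le b\|\Pn g\|_Y\|h\|_Y,\quad b=C_0C_1\nu^{-1/2}.
\]
Choose $\epsilon_0=(12C_0^2C_1)^{-1}$, where we may assume $C_1\ge1$. We obtain a global solution with
\begin{equation}\label{Ybound}
\|g\|_Y\le2C_0\|g_\ini\|_X,\qquad b\|g\|_Y\le\tfrac12 .
\end{equation}
Since $\Pn$ commutes with $\cL$, we also have $\|\Pn g\|_Y\le C_0\|\Pn g_\ini\|_X+b\|g\|_Y\|\Pn g\|_Y$. Hence
\[
\|\Pn g\|_Y\le2C_0\|\Pn g_\ini\|_X .
\]
These bounds contain \eqref{est1} and \eqref{est4}. The bound \eqref{est3} follows from \eqref{est4}, because $\|E\|_{L^2}\le C\|\Pn g\|_X$ and $\nu^{1/3}t\ge t^{2/3}$ for $t\ge\nu^{-1}$.

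For uniqueness, let $g$ and $\tilde g$ be two solutions on $[0,T]$ with the same datum, of any size. By \eqref{class}, Lemma \ref{lem:prod} and Proposition \ref{prop:lin}, both lie in $Y^0([0,T])$. Their difference satisfies $\cL d=-E[d]\cdot\nb_vg-E[\tilde g]\cdot\nb_vd$. If $d$ vanishes at the left endpoint of an interval $I$, the same two results give
\[
\|d\|_{Y^0(I)}\le C\Big(\|\nb_vg\|_{L^2(I;X)}+\nu^{-1/2}\big\|\ell(D_x)|D_x|^{3/2}E[\tilde g]\big\|_{L^2(I\times\T^n)}\Big)\|d\|_{Y^0(I)} .
\]
The factor on the right is less than one on all sufficiently short intervals. So $d=0$.

\subsection{Gain of regularity}
It remains to prove \eqref{est2}. Constants may now depend on the number of derivatives, and $\|\cdot\|_w$ denotes the norm of $L^2_xL^2_w$. Put $\tilde\pr=\nu^{-1}\pr_x$. For $t\ge\frac1{4\nu}$ we have $\lambda_kt\ge\frac14(|k|/\nu)^{2/3}$. So the weight in \eqref{Ybound} absorbs any power of $|k|/\nu$, and for every multi-index $\zeta$,
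\begin{equation}\label{xreg}
\|\tilde\pr^\zeta g(t)\|_w+\nu^{-1}\|\tilde\pr^\zeta E(t)\|_{L^\infty}\le C\|g_\ini\|_X\le C,\qquad t\ge\tfrac1{4\nu}.
\end{equation}
Let $\Gamma=\tilde\pr^\zeta\pr_v^\alpha$. Differentiating \eqref{eq:g} gives $(\pr_t+v\cdot\nb_x-\nu L)\Gamma g=\nu(P+\nb_v\cdot G)$, where
\[
P=|\alpha|\Gamma g-\sum_i\alpha_i\,\tilde\pr^{\zeta+e_i}\pr_v^{\alpha-e_i}g,\qquad G=-\Gamma\big(\nu^{-1}E\,(\mu+g)\big).
\]
Both $P$ and $G$ involve at most $|\alpha|$ velocity derivatives of $g$.

Fix $t_*\ge\frac1{2\nu}$ and let $I_j=[t_*-2^{-j}/(4\nu),\,t_*]$. We prove by induction on $j$ that
\begin{equation}\label{ind}
\nu\int_{I_j}\|\tilde\pr^\zeta\pr_v^\alpha g\|_w^2\,dt\le C\|g_\ini\|_X^2\qquad\text{for all $\zeta$ and all $|\alpha|\le j$}.
\end{equation}
The case $j=0$ follows from \eqref{xreg}. Assume \eqref{ind} and let $|\alpha|\le j$. By Leibniz's rule and \eqref{xreg},
\[
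\nu\int_{I_j}\big(\|P\|_w^2+\|G\|_w^2\big)dt\le C\|g_\ini\|_X^2 .
\]
Take a cutoff $\chi(t)$ that vanishes near the left endpoint of $I_j$, equals one on $I_{j+1}$, and satisfies $|\chi'|\le C\nu$. Apply \eqref{local} to each Fourier mode of $\chi\Gamma g$, with $\chi P+\nu^{-1}\chi'\Gamma g$ and $\chi G$ in place of $P$ and $G$. Summing over the modes, we get
\[
\|\Gamma g(t_*)\|_w^2+\nu\int_{I_{j+1}}\|\nb_v\Gamma g\|_w^2\,dt\le C\|g_\ini\|_X^2 .
\]
The second term gives \eqref{ind} for $j+1$. The first term bounds every derivative of $g(t_*)$, uniformly in $t_*$ and $\nu$. This proves \eqref{est2} and completes the proof of Theorem \ref{thm1}. \qed

\section{Instability estimates}

In this section $n=1$, $\delta=0$ and $\gamma=\nu^{1/3-\eta}$, so that $\nu\gamma^{-3}=\nu^{3\eta}$. Constants may depend on $m$ and $\eta$, and $\nu$ is small in terms of them.

\subsection{The unstable mode}
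Fix a real even function $\sigma\in C_c^\infty(\R)$ such that
\[
\int\sigma\,dy=0,\qquad\int\frac{y\,\sigma'(y)}{1+y^2}\,dy=1,\qquad\|\sigma\|_{L^2}\ge2 .
\]
Such a function exists. The second integral equals $\int\sigma\,(y^2-1)(1+y^2)^{-2}dy$, so the two linear conditions are independent, and they define an unbounded affine subspace. Set
\[
c_\gamma=1+\int\frac{v^2\mu(v)}{\gamma^2+v^2}\,dv\in(1,2),\qquad B_0(v)=c_\gamma\gamma\,\sigma(v/\gamma),\qquad\phi(v)=\frac{i(\mu+B_0)'(v)}{\gamma+iv}.
\]
Thus
\begin{equation}\label{phi}
\phi=-\frac{iv\mu}{\gamma+iv}+\frac{c_\gamma}\gamma\,\Phi\Big(\frac v\gamma\Big),\qquad\Phi(y)=\frac{i\sigma'(y)}{1+iy}.
\end{equation}
By parity, the first term has integral $1-c_\gamma$, and $\int\Phi=1$. Hence $\int\phi\,dv=1$. It follows that
\[
f^a=\nu e^{\gamma t}\Re\big(e^{ix}\phi(v)\big)
\]
has the field $E[f^a]=\nu e^{\gamma t}\sin x$. By the definition of $\phi$, it solves
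\begin{equation}\label{fa}
\pr_tf^a+v\pr_xf^a+E[f^a]\,\pr_v(\mu+B_0)=0 .
\end{equation}
The first term in \eqref{phi} is bounded by $\mu$, and for $j\le2$ its $j$th derivative is bounded by $C\gamma^{-j}\la v\ra^j\mu$. Scaling the second term, we find
\begin{equation}\label{phiest}
c\gamma^{-1/2}\le\|\phi\|_w\le C\gamma^{-1/2},\qquad\|L\phi\|_w\le C\gamma^{-5/2}.
\end{equation}

Let $B(t)=U_0(t)B_0$ be the collisional evolution of the bump. We have $\pr_vU_0(t)=e^{\nu t}U_0(t)\pr_v$ and $B(t)-B_0=\nu\int_0^tU_0(s)LB_0\,ds$. So, for $t\le\nu^{-1}$, \eqref{local} gives
\begin{equation}\label{Best}
\|\pr_vB(t)\|_w\le C\gamma^{1/2},\qquad\|\pr_v(B(t)-B_0)\|_w\le C\nu t\|\pr_vLB_0\|_w\le C\nu t\gamma^{-3/2}.
\end{equation}
The function $g=B(t)+f$ solves \eqref{eq:g} if and only if
\begin{equation}\label{eq:f}
\cL_Bf:=\cL f+E[f]\,\pr_vB(t)=-E[f]\,\pr_vf .
\end{equation}

\subsection{The perturbed linear equation}

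\begin{lem}\label{lem:pert}
There is $\Lambda\ge1$, independent of $\nu$, such that the following holds for $T\le\nu^{-1}$. For real $f_\ini$ and $N$ of zero mass, the problem $\cL_Bf=N$, $f|_{t=0}=f_\ini$ has a unique solution in $Y^0([0,T])$, and
\[
\|f\|_{Y^0([0,T])}\le Ce^{\Lambda\gamma T}\big(\|f_\ini\|_X+\|N\|_{L^1(0,T;X)}\big).
\]
\end{lem}

\begin{proof}
Let $I\subset[0,T]$ be an interval of length at most $h/\gamma$, with left endpoint $t_0$. By \eqref{Best} and the Cauchy--Schwarz inequality in time,
\[
\|E[f]\,\pr_vB\|_{L^1(I;X)}\le C(\gamma|I|)^{1/2}\|E[f]\|_{L^2(I\times\T)}\le Ch^{1/2}\|f\|_{Y^0(I)} .
\]
Fix $h$ so that $C_0Ch^{1/2}\le\frac12$. Proposition \ref{prop:lin} and a Neumann series give a unique solution on $I$, with
\[
\|f\|_{Y^0(I)}\le2C_0\big(\|f(t_0)\|_X+\|N\|_{L^1(I;X)}\big).
\]
Now iterate over at most $1+\gamma T/h$ consecutive intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
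Let $\delta_0=\eta/(4\Lambda)$ and $T_0=\delta_0\gamma^{-1}\ln\nu^{-1}\le\nu^{-1}$. Put $Y=Y^0([0,T_0])$ and
\[
K=e^{\Lambda\gamma T_0}=\nu^{-\eta/4},\qquad\mathsf a=\|f^a(0)\|_X .
\]
Then $\gamma T_0\le e^{\gamma T_0}\le K$. By \eqref{phiest}, $\mathsf a$ is comparable to $\nu\gamma^{-1/2}$, which is at most $\nu^{5/6}$.

We take $g_\ini=B_0+f^a(0)$. It has zero mass, and
\[
2\gamma^{3/2}\le\|B_0\|_{L^2}\le\|g_\ini\|_{X_m}\le C\gamma^{3/2}.
\]
By \eqref{phi}, $|g_\ini|\le\nu\mu+C(\gamma+\nu/\gamma)\mathbf 1_{|v|\le C\gamma}$. So $\mu+g_\ini>0$.

We first solve \eqref{eq:f} with datum $f^a(0)$. By Lemma \ref{lem:pert} and \eqref{bil}, the contraction principle applies in $Y$ with $\|g^L\|_Y\le CK\mathsf a$ and $b=CK\nu^{-1/2}$. Indeed, $K^2\nu^{-1/2}\mathsf a\le C\nu^{1/3-\eta/2}$ is small. We obtain a solution on $[0,T_0]$ with $\|f\|_Y\le CK\mathsf a$.

By \eqref{fa} and \eqref{eq:f}, the error $r=f-f^a$ vanishes at $t=0$ and solves
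\[
\cL_Br=\nu Lf^a-E[f^a]\,\pr_v(B(t)-B_0)-E[f]\,\pr_vf .
\]
By \eqref{phiest}, \eqref{Best} and \eqref{bil}, the norms of the three sources in $L^1(0,T_0;X)$ are at most
\[
C\nu\gamma^{-3}K\mathsf a,\qquad C\nu\gamma^{-3}K^2\mathsf a,\qquad C\nu^{-1/2}K^2\mathsf a^2,
\]
respectively. Lemma \ref{lem:pert} therefore gives
\[
\sup_{t\le T_0}\|r(t)\|_{X_m}\le CK^3\big(\nu^{3\eta}+\nu^{1/3}\big)\mathsf a\le\tfrac12\|f^a(0)\|_{X_m}
\]
for small $\nu$, because $K^3=\nu^{-3\eta/4}$ and $\eta<\frac13$. Finally, $\Pn g=f^a+\Pn r$ and $\|f^a(t)\|_{X_m}=e^{\gamma t}\|f^a(0)\|_{X_m}$. This proves \eqref{growth}. \qed

\appendix

\section{The weight}

\begin{lem}\label{lem:w}
Let $m\ge3$, $\omega=\nb w/w$ and $\beta=(v\cdot\omega)^{1/2}$.
\begin{enumerate}
\item[(i)] $m^{-m}\la v\ra^m\le w\le e\la v\ra^m$ and $\frac1{27}\la v\ra^3\le w\le e^{\la v\ra}$.
\item[(ii)] $|\omega|\le1$ and $|\nb\cdot\omega|\le3$. Consequently $\|w^{-1}\|_{H^1}+\|w\psi_k\|_{H^1}\le C$.
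\item[(iii)] $\beta$ is bounded and $1$-Lipschitz, and $\beta^2\ge\frac{11}4$ outside a ball independent of $m$.
\item[(iv)] The multiplier $M$ in the proof of Lemma \ref{lem:mult} satisfies $\|[\beta,M]\|_{L^2\to L^2}\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $w\le(1+\frac1m)^m\la v\ra^m$, and $w$ increases with $m$ to $e^{\la v\ra}$.

Write $r=|v|$ and $q(r)=\la r\ra+\la r\ra^2/m$, so that $q\ge\la r\ra$ and $0\le rq'\le2q$. Then
\[
\omega=\frac vq,\qquad\nb\cdot\omega=\frac nq-\frac{rq'}{q^2},\qquad\beta=\frac r{\sqrt q}\le\sqrt m,\qquad\frac{d\beta}{dr}=\frac1{\sqrt q}\Big(1-\frac{rq'}{2q}\Big)\in[0,1].
\]
Moreover $\beta^2\ge r^2/(\la r\ra+\la r\ra^2/3)$, which tends to $3$ as $r\to\infty$. This gives (ii) and (iii).

For (iv), use $\arctan z=\int_0^\infty e^{-y}y^{-1}\sin(yz)\,dy$. With $\mathbf e=k/|k|$, it shows that the multiplier $\arctan(\kappa\,\mathbf e\cdot\xi)$ is the operator
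\[
u\longmapsto\int_0^\infty e^{-y}\,\frac{u(v+\kappa y\mathbf e)-u(v-\kappa y\mathbf e)}{2iy}\,dy .
\]
The commutator of $\beta$ with a translation by $\pm\kappa y\mathbf e$ has norm at most $\kappa y$. So the commutator of $\beta$ with the operator above has norm at most $\kappa$. Hence $\|[\beta,M]\|\le1+\kappa\le2$.
\end{proof}

\section{A product estimate}

The logarithm is used only in the following lemma. It plays the same role in \cite{MZ,ZZ}.

\begin{lem}\label{lem:prod}
Let $a_l(t)=\ell(l)e^{\delta\lambda_lt}|l|^{1/2}|\rho[g_l]|$ and $b_j(t)=\ell(j)e^{\delta\lambda_jt}\|\nb_vh_j\|_w$. Then
\[
\|E[g]\cdot\nb_vh\|_Z\le C_1\|a\|_{L^2(I;\ell^2)}\|b\|_{L^2(I;\ell^2)} .
\]
In particular \eqref{bil} holds.
\end{lem}

\begin{proof}
Since $\lambda_k\le\lambda_l+\lambda_{k-l}$ and $|E_l|=|l|^{-1}|\rho[g_l]|$,
\[
\ell(k)e^{\delta\lambda_kt}\|(E[g]\cdot\nb_vh)_k\|_w\le\sum_{l\ne0}\frac{\ell(k)}{|l|^{3/2}\ell(l)\ell(k-l)}\,a_lb_{k-l}.
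\]
By the Cauchy--Schwarz inequality, first in $l$ and then in $t$, it suffices to show that
\[
\sup_k\sum_{l\ne0}\frac{\ell(k)^2}{|l|^3\ell(l)^2\ell(k-l)^2}<\infty .
\]
If $|l|\le|k-l|$, then $\ell(k)\le2\ell(k-l)$, and the summand is at most $4|l|^{-3}\ell(l)^{-2}$. If $|l|>|k-l|$, then $\ell(k)\le2\ell(l)$ and $|l|\ge\la k-l\ra$, and the summand is at most $4\la k-l\ra^{-3}\ell(k-l)^{-2}$. The series $\sum_{j\in\Z^n}\la j\ra^{-3}\ell(j)^{-2}$ converges for $n\le3$, which ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{B17} J. Bedrossian, \emph{Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov-Fokker-Planck equation}, Ann. PDE 3 (2017); arXiv:1704.00425.

\bibitem{B22} J. Bedrossian, \emph{A brief introduction to the mathematics of Landau damping}, arXiv:2211.13707.

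\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE 2 (2016).

\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018), 2051--2075.

\bibitem{CLN} S. Chaturvedi, J. Luk and T. T. Nguyen, \emph{The Vlasov--Poisson--Landau system in the weakly collisional regime}, J. Amer. Math. Soc. 36 (2023), 1103--1189.

\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, \emph{Stability of Couette flow for 2D Boussinesq system with vertical dissipation}, J. Funct. Anal. 281 (2021), 109255.

\bibitem{GW} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. 163 (2002), 209--258.

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

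\bibitem{GS} Y. Guo and W. A. Strauss, \emph{Nonlinear instability of double-humped equilibria}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 339--352.

\bibitem{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LLZ} H. Li, N. Liu and W. Zhao, \emph{Stability threshold of the two-dimensional Couette flow in the whole plane}, arXiv:2501.10818.

\bibitem{LMZ} H. Li, N. Masmoudi and W. Zhao, \emph{A dynamical approach to the study of instability near Couette flow}, arXiv:2203.10894.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Small BGK waves and nonlinear Landau damping}, Comm. Math. Phys. 306 (2011), 291--331.

\bibitem{Luo} Y. Luo, \emph{Eventual collisional relaxation after large echo-driven amplification in a weakly collisional Vlasov-Poisson-Fokker-Planck system}, arXiv:2611.16761.

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Enhanced dissipation for the 2D Couette flow in critical space}, Comm. Partial Differential Equations 45 (2020), 1682--1701.

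\bibitem{MV} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{Pe} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.

\bibitem{ZZ} W. Zhao and R. Zi, \emph{Optimal stability threshold in lower regularity spaces for the Vlasov-Poisson-Fokker-Planck equations}, arXiv:2603.29204.

\bibitem{ZZ2} W. Zhao and R. Zi, \emph{Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov--Poisson--Landau equation}, arXiv:2611.20080.

\end{thebibliography}

\end{document}
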